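# Inside and Outside Obstacle Numbers of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An obstacle representation of a graph is a straight-line drawing together with polygonal obstacles that avoid every edge and meet every non-edge. Let $\mathrm{obs}_{\rm out}(G)$ be the number of obstacles needed if one of them lies in the outer face, and $\mathrm{obs}_{\rm in}(G)$ the number needed if none does. Chaplick, Lipp, Park, and Wolff proved that the classes defined by $\mathrm{obs}_{\rm out}=1$ and $\mathrm{obs}_{\rm in}=1$ are incomparable. They asked whether $\mathrm{obs}_{\rm in}$ can be bounded in terms of $\mathrm{obs}_{\rm out}$.

We answer this in the negative and determine all pairs of values. For positive integers $s$ and $t$, some graph has $\mathrm{obs}_{\rm out}=s$ and $\mathrm{obs}_{\rm in}=t$ if and only if $s\le t+1$. The gap can be polynomial: there are $n$-vertex graphs with $\mathrm{obs}_{\rm out}=1$ and $\mathrm{obs}_{\rm in}=\lfloor\sqrt{n/12}\rfloor$. We also give a 10-vertex graph with an inside-obstacle representation but no outside-obstacle representation, which disproves a conjecture of the same authors.

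## 1 Introduction

A set of points and a set of obstacles in the plane define a *visibility graph*, in which two points are adjacent if the segment between them avoids all obstacles. The obstacles are open simple polygons, and the points are in general position. The *obstacle number* $\mathrm{obs}(G)$ is the least number of obstacles that yields $G$ in this way.

Once the edges are drawn as segments, each obstacle lies in one face of the drawing. It is an *outside* obstacle if this face is unbounded, and an *inside* obstacle otherwise. We write $\mathrm{obs}_{\rm out}(G)$ for the least number of obstacles in a representation that includes an outside obstacle, and $\mathrm{obs}_{\rm in}(G)$ for the least number in a representation without one. An outside obstacle can always be added, so

$$\mathrm{obs}_{\rm out}(G)\le \mathrm{obs}_{\rm in}(G)+1. \tag{1}$$

We show that (1) is the only relation between the two parameters.

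***Previous work.*** The obstacle number is due to Alpert, Koch, and Laison [1], who asked whether $\mathrm{obs}(G)=1$ implies $\mathrm{obs}_{\rm out}(G)=1$. Berman et al. [5] asked more generally whether $\mathrm{obs}$ and $\mathrm{obs}_{\rm out}$ always agree.

The work closest to ours is that of Chaplick, Lipp, Park, and Wolff [6]. They found an 11-vertex graph with $\mathrm{obs}_{\rm in}=1$ and $\mathrm{obs}_{\rm out}=2$, and conjectured that ten vertices do not suffice. In the other direction, a forest with a non-edge has no representation by inside obstacles at all, and they showed that $K_{2,3}$ has $\mathrm{obs}_{\rm out}=1$ and $\mathrm{obs}_{\rm in}>1$. They left open whether $\mathrm{obs}_{\rm in}$ is bounded in terms of $\mathrm{obs}_{\rm out}$. Because of forests, this question concerns graphs for which $\mathrm{obs}_{\rm in}$ is finite. A bound for outerplanar graphs is given in [8], and more graphs with outside-obstacle representations are described in [7].

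For $n$-vertex graphs, the largest obstacle number is $O(n\log n)$ [3] and $\Omega(n/\log\log n)$ [2]. Every positive integer is an obstacle number [10]. These results do not distinguish the two kinds of obstacles. Alpert et al. [1] used Ramsey theory to show that complete multipartite graphs can need arbitrarily many *convex* obstacles. We use the same graphs, but our obstacles may have any shape.

***Preliminaries.*** Graphs are finite and simple. A *drawing* is a straight-line drawing with no three vertices on a line. Its *faces* are the components of the complement of its vertices and edges. We identify a *non-edge* with the open segment between two non-adjacent vertices. A face *blocks* the non-edges that it meets, and a set of faces is *blocking* if it blocks all non-edges.

A face can be turned into an obstacle by thickening a tree that lies in the face and touches all non-edges blocked by it. Thus $\mathrm{obs}_{\rm in}(G)$ is the least size, over all drawings, of a blocking set of bounded faces. Similarly, $\mathrm{obs}_{\rm out}(G)$ is the least size of a blocking set that contains the outer face. We may take the closures of the obstacles to be disjoint from the drawing. The representation then stays valid when the vertices move slightly.

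We use three simple facts throughout.

- Deleting vertices only enlarges faces. Hence $\mathrm{obs}_{\rm out}$ does not increase when we pass to an induced subgraph.
- If the bounded faces form a blocking set, then every side of the convex hull of the vertices is an edge.
- A face that meets the region bounded by a non-crossing cycle of the drawing lies in the interior of that region.

The *join* $G\vee H$ consists of disjoint copies of $G$ and $H$ and all edges between them. Two vertices are *twins* if they have the same neighbors apart from each other.

***Our contribution.*** We prove the following.

- For $r\ge3$, a complete $r$-partite graph with parts of size at least $12r$ has $\mathrm{obs}_{\rm out}=1$ and $\mathrm{obs}_{\rm in}=r$ (Theorem 1). This answers the question of [6].
- There is a 10-vertex graph with $\mathrm{obs}_{\rm in}=1$ and $\mathrm{obs}_{\rm out}=2$ (Theorem 2). This disproves the conjecture of [6].
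- For every $h\ge2$, an explicit co-bipartite graph of order polynomial in $h$ has $\mathrm{obs}_{\rm in}=h$ and $\mathrm{obs}_{\rm out}=h+1$ (Theorem 3). So the question of [5] has a negative answer for every positive value of the obstacle number.
- A pair $(s,t)$ of positive integers occurs as $(\mathrm{obs}_{\rm out},\mathrm{obs}_{\rm in})$ if and only if $s\le t+1$ (Theorem 4). This is our main result.

***Remarks and Open Problems.*** Two extremal questions remain open. Among $n$-vertex graphs with $\mathrm{obs}_{\rm out}=1$, the largest finite value of $\mathrm{obs}_{\rm in}$ is $\Omega(\sqrt n)$ by Theorem 1, but we do not know its order of growth. Also, graphs with at most seven vertices have outside-obstacle representations [6, Theorem 2]. So the least order of a graph with $\mathrm{obs}_{\rm in}=1$ and $\mathrm{obs}_{\rm out}=2$ is 8, 9, or 10, and we do not know which.

## 2 Complete Multipartite Graphs

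In this section we determine both parameters for complete multipartite graphs with large parts. For the lower bound, we show that an inside obstacle that serves two different parts can be replaced by a convex one, and that few such obstacles cannot block a large independent set. The lemmas are stated for joins, as needed in Section 4.

***Properties of Faces.*** Fix a drawing. A non-edge $ab$ is *two-sided* if $a$ and $b$ have common neighbors on both sides of the line $ab$, and *one-sided* otherwise. Two non-edges $ab$ and $cd$ are *independent* if $acbd$ is a 4-cycle of the graph. The following lemma extends the arguments about 4-cycles in [1,5,11].

**Lemma 1.** *Let $F$ be a face that blocks a two-sided non-edge $ab$.*

*(a) For every common neighbor $w$ of $a$ and $b$, the face $F$ lies inside a non-crossing 4-cycle whose interior angle at $w$ is less than $\pi$. In particular, $F$ is bounded.*

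*(b) If $F$ also blocks a non-edge $cd$ that is independent of $ab$, then $ab$ and $cd$ cross. In particular, $cd$ is two-sided.*

*Proof.* (a) Take a common neighbor $w'$ on the other side of the line $ab$. The quadrilateral $awbw'$ is the union of the triangles $awb$ and $aw'b$. Its interior contains the non-edge $ab$, and hence contains $F$.

(b) Suppose that $c$ and $d$ lie on the same side of the line $ab$. Let $z$ be a common neighbor of $a$ and $b$ on the other side. Then $F$ lies inside both $acbz$ and $adbz$. So a point of $F\cap cd$ lies inside both triangles $abc$ and $abd$, and is closer to the line $ab$ than both $c$ and $d$. This is impossible.

Hence $c$ and $d$ lie on different sides, and $F$ lies inside $acbd$. The diagonal $cd$ meets the interior of this quadrilateral only if it crosses $ab$. ∎

**Lemma 2.** *Let the vertex set of $G$ be partitioned into at least three non-empty parts such that vertices in different parts are adjacent. Consider a drawing in which all sides of the convex hull are edges. If a bounded face $F$ blocks a non-edge $ab$ in a part $X$ and a non-edge $cd$ in another part $Y$, then $ab$ and $cd$ cross, and $F$ is convex.*

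*Proof.* We first show that $F$ lies in a triangle of $G$. Take a ray that starts in $F$ and avoids all vertices. Call a cycle *essential* if the ray crosses an odd number of its edges. The boundary of the convex hull is essential. A cycle with a chord is the symmetric difference of two shorter cycles, so a shortest essential cycle $C$ is induced.

Suppose that $C$ has length at least 4. Its complement has at most two components, so $C$ meets at most two parts. Hence some vertex is adjacent to all of $C$, and $C$ is a symmetric difference of triangles through this vertex. One of these is essential, a contradiction. So $C$ is a triangle, and it contains $F$.

Next, suppose that $ab$ and $cd$ are both one-sided. Then all vertices outside $X$ lie strictly on one side of the line $ab$. Let $H_X$ be the open half-plane on the other side, so that all vertices in $H_X$ belong to $X$. Define $H_Y$ in the same way from $cd$. Since $F$ is open and meets both lines, it meets both $H_X$ and $H_Y$. Therefore:

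$(*)$ Every triangle of $G$ that contains $F$ has a corner in $X\cap H_X$ and a corner in $Y\cap H_Y$.

Any triangle is covered by the three triangles that join its sides to an arbitrary point. If our triangle containing $F$ has all its corners in $X\cup Y$, we apply this fact to a vertex outside $X\cup Y$. By $(*)$, we can thus assume that $F$ lies in a triangle $xyz$ with $x\in X\cap H_X$, $y\in Y\cap H_Y$, and $z\notin X\cup Y$.

Choose $o\in F\cap ab$ and $o'\in F\cap cd$. The triangles $cxy$, $cyz$, and $czx$ cover $xyz$. The triangle $cyz$ does not contain $o$, since its corners lie strictly on one side of the line $ab$. The triangle $czx$ is a triangle of $G$ with no corner in $H_Y$, so it is disjoint from $F$ by $(*)$. Thus $o$ lies in the triangle $cxy$.

Let $\varphi$ be the signed distance from the line $xy$, positive on the side of $z$. Since $\varphi(o)>0$ and $o\neq c$, we get $\varphi(c)>\varphi(o)$. In the same way, $\varphi(d)>\varphi(o)$, and hence $\varphi(o')>\varphi(o)$. Exchanging the roles of $X$ and $Y$ gives $\varphi(o)>\varphi(o')$, a contradiction.

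So one of the two non-edges is two-sided. They are independent, so by Lemma 1(b) they cross and both are two-sided. Every vertex is a common neighbor of $a,b$ or of $c,d$. By Lemma 1(a), $F$ has no angle larger than $\pi$ at a vertex. It has none at a crossing either. A connected polygonal region without such angles is convex. ∎

***Inside Obstacles.*** We can now prove the lower bound.

**Lemma 3.** *Let $G$ be partitioned as in Lemma 2. If $r$ of the parts each contain an independent set of size $12r$, then $\mathrm{obs}_{\rm in}(G)\ge r$.*

*Proof.* Suppose that some drawing has a blocking set of at most $r-1$ bounded faces. Whenever one of these faces blocks non-edges of exactly one part, mark that part. At least one of the $r$ given parts is unmarked. Let $S$ be an independent set of size $12r$ in this part.

Let $F_1,\dots,F_k$, with $k\le r-1$, be the faces of the blocking set that block a non-edge of $S$. Each $F_i$ also blocks a non-edge of another part; let $\lambda_i$ be the line through this non-edge. By Lemma 2, $F_i$ is convex, and $\lambda_i$ separates the two ends of every non-edge of $S$ that $F_i$ blocks.

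Choose a closed convex polygon $Q_i\subset F_i$ that meets all these non-edges. The polygons are disjoint from each other and from $S$. Choose coordinates in which their corners and the points of $S$ have distinct $x$-coordinates.

We use the standard vertical decomposition (see [4]). From the leftmost and the rightmost corner of each $Q_i$, draw vertical segments upward and downward until they hit another polygon or reach infinity. This divides the complement of the polygons into $3k+1$ cells. Indeed, in a sweep from left to right there is one initial cell, two cells begin at each leftmost corner, and one begins at each rightmost corner. Each cell lies in a vertical strip, within which it is bounded from below by at most one polygon and from above by at most one polygon.

Consider two points of $S$ in the same cell. The segment between them meets some polygon, so it leaves the cell. As it stays in the strip, it meets the polygon below or the polygon above the cell. Hence one of the two corresponding lines separates the two points. Two lines define at most four regions, so each cell contains at most four points of $S$. Thus
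$$12r\le 4(3k+1)\le 12r-8,$$
a contradiction. ∎

***Outside Obstacles.*** Call a representation of a graph $J$ *extendable* if we can add a vertex that sees all vertices of $J$ and is a corner of the new convex hull. The next construction is close to the consecutive-neighbors drawings of [7].

**Lemma 4.** *Let $K$ be a complete multipartite graph. Then $\mathrm{obs}_{\rm out}(K)=1$. If $J$ has an extendable representation with $h$ obstacles, then $\mathrm{obs}_{\rm out}(J\vee K)\le h+1$.*

*Proof.* Let $z$ be the added vertex. Take a circle through $z$ that has all vertices of $J$ in its interior. Replace $z$ by the vertices of $K$, placed on a very short arc of this circle so that each part is consecutive. For the first statement, take any circle and let $J$ be empty. The old obstacles avoid all edges and block all non-edges of $J$.

Let $ab$ be a non-edge of $K$. The only vertices on the side of the line $ab$ away from the center are those between $a$ and $b$ on the arc. None of them is adjacent to $a$. Hence a small half-disk at $a$ on this side, together with an initial piece of $ab$, lies in a single face. Since $a$ is a corner of the convex hull, this is the outer face. ∎

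**Theorem 1.** *Let $r\ge3$, and let $K$ be a complete $r$-partite graph whose parts have size at least $12r$. Then $\mathrm{obs}_{\rm out}(K)=1$ and $\mathrm{obs}_{\rm in}(K)=r$. In particular, for every $n\ge108$, some $n$-vertex graph has $\mathrm{obs}_{\rm out}=1$ and $\mathrm{obs}_{\rm in}=\lfloor\sqrt{n/12}\rfloor$.*

*Proof.* By Lemmas 3 and 4, it remains to represent $K$ with $r$ inside obstacles. Place a vertex $a_i$ of the $i$-th part at the $i$-th corner of a convex $r$-gon $P$. Place a second vertex $a_i'$ of this part in the interior of $P$, very close to $a_i$. Then some line through $a_i'$ strictly separates $a_i$ from all $a_j$ and $a_j'$ with $j\ne i$.

Let $O_i$ be an open disk tangent to this line at $a_i'$, on the side of $a_i$. Make the disks so small that they are disjoint, lie in $P$, and have positive distance from all edges not incident to their points of tangency.

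Put the remaining vertices of the $i$-th part on the boundary of $O_i$, very close to $a_i'$. The tangent to $O_i$ at each of them still separates $a_i$ from the other parts. So no edge meets a disk, while every non-edge of the $i$-th part meets $O_i$. The sides of $P$ are edges, so the disks lie in bounded faces. These faces form a blocking set. ∎

## 3 Graphs That Need Inside Obstacles

We now construct graphs for which (1) holds with equality. Both proofs use the following consequence of the definitions.

**Observation 1.** *If some non-edges are pairwise independent and one-sided, then each is a side of the convex hull of all their endpoints. In particular, these endpoints are in convex position.*

***Ten Vertices.*** Let $T$ be the graph on the vertices $w_0,\dots,w_7,u,v$ with the following adjacencies.

- The only non-edges among $w_0,\dots,w_7$ are $w_0w_4$, $w_1w_5$, $w_2w_6$, and $w_3w_7$.
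- The neighbors of $u$ are $w_0,w_1,w_2,w_3$.
- The neighbors of $v$ are $w_2,w_3,w_4,w_5$.

**Theorem 2.** *The graph $T$ has $\mathrm{obs}_{\rm in}(T)=1$ and $\mathrm{obs}_{\rm out}(T)=2$. It has an extendable representation with one obstacle.*

*Proof.* Put $w_i$ on the unit circle at the angle $(2i+1)\pi/8$. For $0<\delta\ll\varepsilon\ll1$, take the square $(-\varepsilon,\varepsilon)^2$ as the obstacle, and let $u=(0,\varepsilon+\delta)$ and $v=(-\varepsilon-\delta,0)$. Among the chords of the octagon, the square meets exactly the main diagonals. The vertex $u$ sees exactly the four upper vertices, and $v$ sees exactly the four left vertices. The square lies inside the cycle $w_0w_2w_4w_6$. The point $(-2,2)$ sees all ten vertices, so the representation is extendable. A small perturbation gives general position.

Now suppose that, in some drawing of $T$, the outer face blocks all non-edges. By Lemma 1(a), all non-edges are one-sided. By Observation 1, the vertices $w_i$ form a convex octagon in which every second side is one of the non-edges $w_iw_{i+4}$. The other four sides form a perfect matching $M$.

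We claim that the neighborhood of $u$ is the union of two pairs of $M$. The argument is a variant of [6, Lemma 4(a)]. Color the neighbors of $u$ red and the other corners of the octagon blue. Each color class is a clique, and each non-edge $w_iw_{i+4}$ has ends of both colors. So a run of consecutive red corners has length at most two, and a run of length two is a pair of $M$. If the claim fails, there are at least three red runs. Then six of the corners form a convex hexagon with alternating colors. Let $\Delta$ be its blue triangle.

Two of the barycentric coordinates of $u$ with respect to $\Delta$ have the same sign. Hence $\Delta$ has a corner $b$ such that the line $ub$ meets the side opposite to $b$. Let $a$ and $a'$ be the red corners next to $b$ on the hexagon. The edge $aa'$ crosses both sides of $\Delta$ at $b$, so the line $ub$ meets it in a point $q\in\Delta$. The non-edge $ub$ is covered by the segment $qb$, which lies in $\Delta$, and the segment $uq$, which lies in the triangle $uaa'$. Both are triangles of $T$, so the outer face does not block $ub$. This proves the claim.

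The same argument applies to $v$. So both $\{w_0,\dots,w_3\}$ and $\{w_2,\dots,w_5\}$ are unions of pairs of $M$, which forces $w_0w_1,w_4w_5\in M$. But then all edges of the 4-cycle $w_0w_1w_5w_4$ are sides of the octagon, which is impossible. Hence $\mathrm{obs}_{\rm out}(T)\ge2$, and (1) gives equality. ∎

***Co-Bipartite Graphs.*** Let $R$ be the graph on the 15 vertices $a_i$, $b_j$, and $p_{ij}$, for $i,j\in\{1,2,3\}$, whose only non-edges are the nine *$a$-non-edges* $p_{ij}a_i$ and the nine *$b$-non-edges* $p_{ij}b_j$.

**Lemma 5.** *Suppose that, in a drawing of $R$, a face $A$ blocks all $a$-non-edges and a face $B$ blocks all $b$-non-edges. Then $A$ and $B$ are bounded, and $A\ne B$.*

*Proof.* The non-edges $p_{ij}a_i$ and $p_{i'j'}a_{i'}$ are independent whenever $i\ne i'$. By Lemma 1(b), the $a$-non-edges are therefore either all one-sided or all two-sided. In the first case, Observation 1 shows that $p_{1j}a_1$, $p_{2j'}a_2$, and $p_{3j''}a_3$ are disjoint sides of a convex hexagon. Hence:

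$(**)$ Every triple $(p_{1j},p_{2j'},p_{3j''})$ has the same orientation as $(a_1,a_2,a_3)$.

The analogous statements hold for the $b$-non-edges.

Direct each non-edge away from its end $p_{ij}$. For crossing non-edges $e$ and $f$, let $\sigma(e,f)=1$ if the head of $f$ lies to the left of $e$, and let $\sigma(e,f)=-1$ otherwise. Then $\sigma(f,e)=-\sigma(e,f)$. Up to symmetry, there are three cases.

**Case 1:** Both families are one-sided.

By $(**)$, the triples $(p_{11},p_{22},p_{33})$ and $(p_{12},p_{21},p_{33})$ have the same orientation. By its analogue for the $b$-non-edges, so do $(p_{11},p_{22},p_{33})$ and $(p_{21},p_{12},p_{33})$. This is a contradiction.

**Case 2:** The $a$-non-edges are one-sided and the $b$-non-edges are two-sided.

By Lemma 1(b), any two $b$-non-edges with different heads cross. In particular, $\sigma$ defines a tournament on the three non-edges $e_j=p_{jj}b_j$. This tournament contains a directed path of length two, so we may assume that $\sigma(e_3,e_1)\ne\sigma(e_3,e_2)$. That is, the line $\lambda$ through $e_3$ separates $b_1$ from $b_2$.

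For each $i$, both $p_{i1}b_1$ and $p_{i2}b_2$ cross $e_3$. So $\lambda$ separates $p_{i1}$ from $p_{i2}$, and it meets the segment $p_{i1}p_{i2}$ in a point $q_i$. The signed area of a triangle is affine in each corner. Hence the signed area of $(q_1,q_2,q_3)$ is a convex combination of signed areas of triples from $(**)$, and so it is non-zero. But the three points lie on $\lambda$, a contradiction.

**Case 3:** Both families are two-sided.

By Lemma 1(a), $A$ and $B$ are bounded. Suppose that $A=B$. The sequence
$$a_1,\ p_{11},\ b_1,\ p_{21},\ a_2,\ p_{22},\ b_2,\ p_{12}$$
is an induced cycle in the complement of $R$. Let $f_0,\dots,f_7$ be its non-edges in cyclic order, with indices modulo 8. Then $f_i$ is independent of $f_{i+3}$, $f_{i+4}$, and $f_{i+5}$, so it crosses them by Lemma 1(b).

Consecutive non-edges share their head or share their tail. If both cross a third non-edge, they therefore cross it in the same direction. This gives
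$$\sigma(f_i,f_{i+4})=\sigma(f_i,f_{i+5})=\sigma(f_{i+1},f_{i+5}).$$
Four applications yield $\sigma(f_0,f_4)=\sigma(f_4,f_0)$, a contradiction. So $A\ne B$. ∎

For $h\ge2$, let $N=(2h)^{14}$ and $P=\{1,\dots,N\}^2$. For $k=0,\dots,h-1$, let $L_k$ be the set of lines of slope $k$ that meet $P$. Then $|L_k|\le hN$. The graph $G_h$ has the vertex set $P\cup L_0\cup\dots\cup L_{h-1}$. Its only non-edges join a point of $P$ to a line through that point. The points form a clique and so do the lines, so $G_h$ is co-bipartite. It has $O(h^{28})$ vertices.

**Theorem 3.** *For every $h\ge2$, we have $\mathrm{obs}_{\rm in}(G_h)=h$ and $\mathrm{obs}_{\rm out}(G_h)=h+1$. The graph $G_h$ has an extendable representation with $h$ obstacles.*

*Proof.* As in the drawings of $K_{m,n}$ minus a matching in [1], we make many non-edges concurrent. Draw $(x,y)\in P$ at $(X,Y)=(y/x,1/x)$. This sends the points of the line $y=kx+c$ to the line $X=k+cY$, which passes through $o_k=(k,0)$. Draw the vertex for $y=kx+c$ at $(k-c\tau,-\tau)$, where $\tau>0$ is chosen separately for each line.

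A segment between two point vertices, or between two line vertices, does not meet the $X$-axis. The segment from a point $p$ to a line $\ell\in L_k$ contains $o_k$ if and only if $p\in\ell$. For $j\ne k$, it contains $o_j$ for at most one value of $\tau$. So, for generic choices, every non-edge contains one of $o_0,\dots,o_{h-1}$, and no edge does. A generic point high above the drawing sees all vertices past these $h$ points. Replacing the points $o_k$ by tiny triangles and perturbing the vertices gives an extendable representation with $h$ obstacles.

It remains to show that every blocking set, in any drawing, contains at least $h$ bounded faces. Suppose not. After adding the outer face, we have a blocking set of at most $h$ faces. For $p\in P$ and each $k$, choose a face $F_k(p)$ from this set that blocks the non-edge between $p$ and its line in $L_k$.

For each $p$, there are $k\ne l$ such that $F_k(p)=F_l(p)$ or $F_k(p)$ is the outer face. Give $p$ one such label $(k,l,F_k(p),F_l(p))$. There are at most $2h^3$ labels, so at least $N^2/(2h^3)$ points have the same label $(k,l,A,B)$. View these points as the edges of a bipartite graph on $L_k\cup L_l$, where each point joins its two lines.

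By the Kővári–Sós–Turán theorem [9], a bipartite graph with at most $m$ vertices on each side and no $K_{3,3}$ has at most $2^{1/3}m^{5/3}+2m\le4m^{5/3}$ edges. Our choice of $N$ gives $N^2/(2h^3)>4(hN)^{5/3}$, so we find a $K_{3,3}$. Its six lines and nine points induce a copy of $R$ in $G_h$.

Delete all other vertices. The faces that now contain $A$ and $B$ satisfy the hypothesis of Lemma 5. But they coincide, or the first one is the outer face. This contradicts the lemma. ∎

## 4 Prescribing Both Numbers

We combine the previous constructions by adding vertices one at a time. A similar interpolation shows that every positive integer is an obstacle number [10].

**Lemma 6.** *Let $G$ have at least three vertices, and let $G'$ arise from $G$ by adding a twin $v'$ of a vertex $v$. Then $\mathrm{obs}_{\rm in}(G')\le\mathrm{obs}_{\rm in}(G)+1$.*

*Proof.* We may assume that $\mathrm{obs}_{\rm in}(G)$ is finite. Take an optimal representation by inside obstacles whose closures avoid the drawing. Place $v'$ in the interior of the convex hull, in general position and very close to $v$. Then $v'$ sees exactly $v$ and the neighbors of $v$. If $vv'$ is a non-edge of $G'$, add a tiny obstacle on it that avoids all edges. The convex hull is unchanged and its sides are edges, so all obstacles are inside obstacles. ∎

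**Theorem 4.** *Let $s$ and $t$ be positive integers. There is a graph $G$ with $\mathrm{obs}_{\rm out}(G)=s$ and $\mathrm{obs}_{\rm in}(G)=t$ if and only if $s\le t+1$.*

*Proof.* The condition is necessary by (1). Conversely, let $s\le t+1$ and put $h=s-1$. Let $J$ be the graph with no vertices if $h=0$, let $J=T$ if $h=1$, and let $J=G_h$ if $h\ge2$.

For every non-empty complete multipartite graph $K$, we have
$$\mathrm{obs}_{\rm out}(J\vee K)=s. \tag{2}$$
For $h=0$, this is Lemma 4. For $h\ge1$, the upper bound follows from Lemma 4 and the extendable representations in Theorems 2 and 3. The lower bound holds because $J$ is an induced subgraph with $\mathrm{obs}_{\rm out}(J)=h+1$.

Start with $K=K_3$ if $h=0$, and with $K=K_1$ otherwise. Then $\mathrm{obs}_{\rm in}(J\vee K)\le h\le t$. This is clear for $h=0$. For $h\ge1$, the obstacles of the extendable representation lie in bounded faces of the drawing of $J$, and they remain in bounded faces when the new vertex is added.

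Let $r=\max\{t,3\}$. Add adjacent twins to $K$, one at a time, until it becomes $K_r$. Then add non-adjacent twins, one at a time, until each of its $r$ parts has $12r$ vertices. The graph $K$ is complete multipartite throughout, so (2) holds at every step.

At the end, $\mathrm{obs}_{\rm in}(J\vee K)\ge r\ge t$ by Lemma 3, where the vertices of $J$, if any, form one further part. By Lemma 6, each step increases $\mathrm{obs}_{\rm in}$ by at most one. So the first graph of the sequence with $\mathrm{obs}_{\rm in}\ge t$ has $\mathrm{obs}_{\rm in}=t$ and $\mathrm{obs}_{\rm out}=s$. ∎
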